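# Maxwell-Chern-Simons Electrodynamics on a Surface with Boundary: Edge States at Finite Penetration Depth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maxwell-Chern-Simons (MCS) electrodynamics on a disk admits boundary conditions labelled by an inverse penetration depth $\lambda\ge0$. It has been solved for $\lambda=0$, and its edge states and loop group have been argued to disappear for $\lambda>0$. We diagonalize the Hamiltonian for every $\lambda>0$ on an arbitrary compact surface with boundary, and in closed form on the disk. The edge states survive. We locate all of them below the photon mass by an explicit dispersion law. The error has the optimal order, and its constant depends on neither $\lambda$ nor the mass.

The loop group also survives, but it generates a factor of type III$_1$, and different values of $\lambda$ give disjoint representations. Its action is anomalous in a precise sense. A nontrivial smooth loop preserves the states of finite energy, but moves every nonzero vector in the domain of the Hamiltonian out of that domain.

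## 1. Introduction

A Chern-Simons term of strength $k$ gives the photon in 2+1 dimensions the mass $\mu=e^2|k|/2\pi$ [1]. If space has a boundary, it also produces edge excitations like those of a Hall sample. Balachandran, Chandar, Ercolessi, Govindarajan and Shankar [2] studied this system on a disk with the boundary condition $B=-\lambda A_\theta$. The length $1/\lambda$ is the penetration depth into a surrounding superconductor [3].

For $\lambda=0$ they found massive photons, infinitely many harmonic states of energy $\mu$, and edge states of zero energy carrying the loop group $\tilde LU(1)$. They did not diagonalize the Hamiltonian when both $k$ and $\lambda$ are nonzero. They argued that the edge states then cease to exist, and conjectured that the loop group fails to preserve the domain of the Hamiltonian.

The closest later work is that of Barbero, Díaz, Margalef-Bentabol and Villaseñor [4]. They treated general surfaces and showed that the classical edge observables exist for $\lambda>0$, although they are not conserved. They solved the field equations for $\lambda=0$, and for $\lambda>0$ in the Maxwell case $k=0$. Edge currents, their velocities and surface modes have also been obtained on half-planes and strips for families of local boundary actions [5].

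The limit $\lambda=\infty$ describes rotating shallow water, whose edge states are Kelvin waves [6]. Its solution in a circular basin is classical [7], and other shapes have been treated approximately [8]. For Dirac fields, each fixed low eigenvalue is known to approach that of a boundary operator at large mass [9].

Here we solve the case $k\neq0$, $0<\lambda<\infty$. Space is a compact surface $M$ whose boundary $\Gamma$ has components of lengths $L_1,\dots,L_b$ and total length $L$. The results are as follows.

1. The Hamiltonian is $\sum_j\omega_jc_j^\dagger c_j$, with $0<\omega_1\le\omega_2\le\dots\to\infty$. On a disk of radius $R$, the energies with angular momentum $n$ are the positive roots of
$$
\frac{|n|}{\omega(\omega\pm\mu)}=\frac R\lambda+\sum_{l\ge1}\frac{2}{\Omega_{nl}^2-\omega^2}. \tag{1.1}
$$
The upper sign is for $n\ge0$. The $\Omega_{nl}=(\mu^2+z_{nl}^2/R^2)^{1/2}$ are the photon energies of [2], $z_{nl}$ being the positive zeros of $J_{|n|}$.

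2. The main result determines the spectrum throughout the mass gap. Let $N(\omega)$ be the number of $\omega_j<\omega$. Let $p_1\le p_2\le\dots$ be the numbers $2\pi m/L_a$, for $m\ge1$ and $1\le a\le b$, and let $\mathcal N(x)$ be the number of $p_j\le x$. Put
$$
P(\omega)=\frac{\omega}{\lambda}\left(\mu+\sqrt{\lambda^2+\omega^2}\right). \tag{1.2}
$$
There is a constant $C$, **depending only on $M$**, such that for all $\mu>0$, $\lambda>0$ and $0<\omega\le\mu$,
$$
\mathcal N\big(P(\omega)-C\omega/\mu\big)\le N(\omega)\le\mathcal N\big(P(\omega)+C\omega/\mu\big). \tag{1.3}
$$
Hence every level in the gap satisfies
$$
|P(\omega_j)-p_j|\le C\omega_j/\mu, \tag{1.4}
$$
and the gap contains $LP(\mu)/2\pi+O(1)$ levels. The order $\omega_j/\mu$ cannot be improved.

3. These states decay exponentially away from $\Gamma$. At large $\mu$ the lowest of them describe one chiral boson on each boundary circle, with velocity $v=\lambda/(\lambda+\mu)$.

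4. The edge observables $q(f)$ are operators on Fock space precisely for $f$ in the Sobolev space $H^{3/4}(\Gamma)$. They represent the identity component of $\tilde LU(1)$ with the same central term as for $\lambda=0$. The representations for distinct $\lambda\ge0$ are disjoint. For $\lambda>0$ they generate the hyperfinite factor of type III$_1$.

5. If $f$ is smooth, real and not locally constant on $\Gamma$, then $U(f)=e^{iq(f)}$ preserves $\operatorname{Dom}H^{1/2}$, but
$$
U(f)\operatorname{Dom}H\cap\operatorname{Dom}H=\{0\}. \tag{1.5}
$$

Items 2 to 4 correct the picture proposed in [2], while item 5 proves its anomaly conjecture in a strong form. The law (1.2) for a straight edge is an elementary calculation of the kind made in [5, 6]. The substance of item 2 is that it holds on every curved surface, uniformly in the parameters and up to the threshold $\omega=\mu$. We do not know of such an estimate even for Kelvin waves.

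Section 2 puts the boundary condition and the Gauss law in operator form. Section 3 establishes item 1, and Section 4 items 2 and 3. Section 5 treats the loop group.

## 2. The Boundary Conditions and the Gauss Law

Our conventions are these.

1. $M$ is a compact, connected, oriented Riemannian surface with smooth nonempty boundary. Arc length $s$ on $\Gamma$ increases with $M$ on the left. The tangential and outward normal components of $E$ are $E_s$ and $E_\perp$.
2. One forms are identified with vector fields. We put $(*E)_i=\epsilon_{ij}E_j$ and $S=i*$, so that $S=S^\dagger$ and $S^2=1$. Scalar products are antilinear in the first entry.
3. $D=-i\partial_s$. The coefficients of a function on $\Gamma$ in the orthonormal eigenbasis $L_a^{-1/2}e^{ips}$ are $f_p$. The label $p$ includes the choice of boundary component.
4. We take $k>0$, which is a choice of orientation, and absorb $e$ into $A$.

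With $E=\Pi+\frac\mu2*A$ and $B=\operatorname{curl}A$, the Hamiltonian and the nonzero brackets of [2] are
$$
H=\frac12\int_M(E^2+B^2)+\frac\lambda2\int_\Gamma A_s^2\,ds, \tag{2.1}
$$
$$
\{A_i(x),E_j(y)\}=\delta_{ij}\delta(x,y),\qquad\{E_i(x),E_j(y)\}=\mu\epsilon_{ij}\delta(x,y). \tag{2.2}
$$
The boundary term in (2.1) is the one contained in Eqs. (2.13) and (2.17) of [2].

We treat $\beta=-\lambda A_s|_\Gamma$ as a separate component of the field. This is a standard device for boundary conditions that contain the frequency [10]. Put
$$
\mathcal B=L^2(M)\oplus L^2(\Gamma,ds/\lambda),\qquad\mathcal H=L^2(TM)\oplus\mathcal B,
$$
and write $\hat B=(B,\beta)$ and $\xi=(E,\hat B)$. Then $H=\frac12\|\xi\|^2$.

For $f\in H^1(M)$, let $\hat f=(f,f|_\Gamma)$. The gradient $\hat f\mapsto\nabla f$ is a closed, densely defined operator on $\mathcal B$. Its adjoint is $\nabla^\dagger V=(-\operatorname{div}V,\lambda V_\perp)$. The equations of motion are $i\dot\xi=K\xi$, where
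$$
K(E,\hat B)=\big(S(\mu E-\nabla B),\,-\nabla^\dagger SE\big). \tag{2.3}
$$
The domain of $K$ requires $SE\in\operatorname{Dom}\nabla^\dagger$, $B\in H^1(M)$ and $\beta=B|_\Gamma$. The last condition is the boundary condition of [2].

The operator $K$ is self-adjoint. Indeed it is the sum of the bounded term $\mu S$ and an off-diagonal matrix formed from $-S\nabla$ and its adjoint. Complex conjugation changes the sign of $K$.

For smooth $\eta=(V,\hat g)$, Stokes' theorem gives $\langle\eta,\xi\rangle=\int_M(\bar V\cdot E+*\nabla\bar g\cdot A)$. The brackets (2.2) therefore give the commutators
$$
[\langle\eta,\xi\rangle,\langle\xi,\eta'\rangle]=\langle\eta,K\eta'\rangle. \tag{2.4}
$$

The generator of gauge transformations is
$$
q(f)=-\int_M\nabla f\cdot(E-\mu*A)=-\langle\Phi_{\bar f},\xi\rangle,\qquad\Phi_f=(\nabla f,\mu\hat f).
$$
It is the Gauss law if $f|_\Gamma=0$, and an edge observable otherwise. Stokes' theorem also gives
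$$
\langle\nabla f,S\nabla g\rangle=-\langle f,Dg\rangle_\Gamma,\qquad f,g\in H^1(M). \tag{2.5}
$$
Hence, when $f|_\Gamma\in H^1(\Gamma)$,
$$
K\Phi_f=\big(0,(0,\lambda Df)\big). \tag{2.6}
$$

By (2.3) and (2.5), $\ker K$ consists of the $\Phi_f$ with $f$ locally constant on $\Gamma$. These give the Gauss law and the total charges on the boundary circles. They commute with all of $\xi$. Nonzero charges only add a constant to $H$, and we set them to zero.

The physical fields thus lie in $\mathcal P=(\ker K)^\perp$. Explicitly, $\xi\in\mathcal P$ means that $\operatorname{div}E=\mu B$ and that
$$
\rho=-E_\perp-\mu\beta/\lambda\in H^{-1/2}(\Gamma)
$$
has zero mean on each circle. For such fields,
$$
\langle\Phi_f,\xi\rangle=-\langle f,\rho\rangle_\Gamma,\qquad f\in H^1(M). \tag{2.7}
$$

On a disk, $\xi$ determines the gauge class of $(A,E)$. On other surfaces there remain finitely many holonomies. They do not occur in $H$, and we leave them aside.

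## 3. Quantization for Positive $\lambda$

### 3.1. The Hamiltonian and its Fock Space

The operator $K$ can be inverted explicitly on $\mathcal P$. Given $\xi\in\mathcal P$, choose $g\in H^1(M)$ with boundary value $D^{-1}\rho$, and put $\eta=(SE,0)-\Phi_g$. The first component of $K\eta$ is $\mu E$. For the second, (2.5) and (2.7) give, for every $f\in H^1(M)$,
$$
-\langle\nabla f,E-S\nabla g\rangle=\mu\langle\hat f,\hat B\rangle+\langle f,\rho\rangle_\Gamma-\langle f,Dg\rangle_\Gamma=\mu\langle\hat f,\hat B\rangle.
$$
So $\eta\in\operatorname{Dom}K$ and $K\eta=\mu\xi$. Thus $K$ has a bounded inverse on $\mathcal P$, and
$$
\mu\langle\xi,K^{-1}\xi\rangle=\langle E,SE\rangle+\langle\rho,D^{-1}\rho\rangle_\Gamma. \tag{3.1}
$$
This is the familiar splitting of MCS theory into a self-dual field and a pure Chern-Simons field [11], with the boundary contribution retained.

The inverse is compact. To see this, let $\xi_m\in\mathcal P$ tend weakly to zero in the graph norm of $K$. Then $B_m$ is bounded in $H^1$, so $\hat B_m\to0$ by compactness of the embedding and of the trace. Use the Hodge decomposition
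$$
SE_m=\nabla u_m+S\nabla v_m+h_m,
$$
where $u_m\in H^1$ has zero mean, $v_m\in H_0^1$, and $h_m$ lies in a fixed finite-dimensional space. All three tend weakly to zero. Hence $h_m\to0$, $\hat u_m\to0$, and
$$
\|\nabla u_m\|^2=\langle\hat u_m,\nabla^\dagger SE_m\rangle\to0,\qquad\|\nabla v_m\|^2=-\mu\langle v_m,B_m\rangle\to0.
$$
Therefore $\xi_m\to0$ in norm.

It follows that $\mathcal P$ has an orthonormal basis $\xi_j,\bar\xi_j$ with $K\xi_j=\omega_j\xi_j$ and $0<\omega_j\to\infty$. Expand
$$
\xi=\sum_j\sqrt{\omega_j}\,(c_j\xi_j+c_j^\dagger\bar\xi_j). \tag{3.2}
$$
Equation (2.4) says that $[c_i,c_j^\dagger]=\delta_{ij}$ and $[c_i,c_j]=0$. On the Fock space of these operators, the normal ordered Hamiltonian is $H=\sum_j\omega_jc_j^\dagger c_j$.

### 3.2. The Spectrum and Eigenfunctions on a Disk

The eigenvalue equations are
$$
\nabla B=(\mu-\omega S)E,\qquad\operatorname{div}SE=\omega B,\qquad(SE)_\perp=-\omega B/\lambda\ \text{ on }\Gamma. \tag{3.3}
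$$
Suppose first that $0<\omega\ne\mu$. Put $\alpha^2=\omega^2-\mu^2$ and $m=|n|$. The first two equations give, up to normalization,
$$
B=\alpha^{-m}J_m(\alpha r)e^{in\theta},\qquad E=-\alpha^{-2}(\mu+\omega S)\nabla B.
$$
The third becomes
$$
\omega\,\partial_rB-\mu nB/R=\omega\alpha^2B/\lambda\qquad\text{at }r=R. \tag{3.4}
$$

Let $j_m=\alpha^{-m}J_m(\alpha R)$. Use $xJ_m'=mJ_m-xJ_{m+1}$ and divide by $\omega\mp\mu$. This gives
$$
mj_m/R=\omega(\omega\pm\mu)(j_m/\lambda+j_{m+1}).
$$
There is no solution with $j_m=0$, since $j_m$ and $j_{m+1}$ have no common zero. The expansion $J_{m+1}(x)/J_m(x)=\sum_l2x/(z_{ml}^2-x^2)$ [12] now gives (1.1).

Now let $\omega=\mu$, and put $\zeta=re^{i\theta}$. Since $S\nabla\zeta=-\nabla\zeta$, the first equation in (3.3) says that $B$ is holomorphic and $E=\nabla B/2\mu+u\nabla\bar\zeta$ for some function $u$. The second says that $2\partial_\zeta u=\mu B$.

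For $n<0$ we get $B=0$ and an antiholomorphic $u$, which vanishes by the boundary condition. For $n\ge0$ we get $B=\zeta^n$ and $u=\mu\zeta^{n+1}/2(n+1)$. The boundary condition is then
$$
\frac n{2\mu^2}=\frac R\lambda+\frac{R^2}{2(n+1)}. \tag{3.5}
$$
This is (1.1) at $\omega=\mu$, because $\sum_lz_{nl}^{-2}=1/4(n+1)$.

The right side of (1.1) increases between its poles, and the left side decreases wherever it is positive. So for each $n$ there is exactly one root between consecutive $\Omega_{nl}$. There is one further root in $(0,\Omega_{n1})$ if $n>0$, one in $(\mu,\Omega_{n1})$ if $n<0$, and none if $n=0$.

For $n>0$, the further root lies below $\mu$ exactly when the left side of (3.5) is smaller than the right side. As $\lambda\to0$ at fixed $n\neq0$, the further root obeys
$$
\omega(\omega\pm\mu)=\lambda|n|/R+O(\lambda^2).
$$
These two families are therefore the continuations of the edge states and of the harmonic states of [2].

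## 4. The Edge States

In this Section, $C$ denotes constants that depend only on $M$. For $0<\omega\le\mu$, define on $\mathcal P$
$$
Q(\xi)=\langle E,SE\rangle+\langle\rho,D^{-1}\rho\rangle_\Gamma-\frac\mu\omega\|\xi\|^2. \tag{4.1}
$$
By (3.1), $Q(\xi)=\mu\langle\xi,(K^{-1}-\omega^{-1})\xi\rangle$. Hence $N(\omega)$ is the largest dimension of a subspace on which $Q$ is positive definite. We will estimate this dimension from both sides.

We use collar coordinates $z=s+iy$, with $y=0$ on $\Gamma$ and $y>0$ inside, such that
$$
g_{ij}=\delta_{ij}+O(y),\qquad\bar\partial z=O(y^3). \tag{4.2}
$$
To construct them, take a conformal collar coordinate $x+ix'$ with $\Gamma=\{x'=0\}$. Write arc length as $s(x)$, and put $z=\sum_{j=0}^3s^{(j)}(x)(ix')^j/j!$.

We also fix a cutoff $0\le\chi(y)\le1$, supported in the collar and equal to 1 near $y=0$. Quantities called *flat* are computed on the half-cylinders $\Gamma\times(0,\infty)$ with metric $ds^2+dy^2$.

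### 4.1. The Flat Solutions

For $0<\nu\le\mu$, put
$$
\tau=\sqrt{\lambda^2+\nu^2},\qquad p=P(\nu),\qquad\gamma=(\mu\tau+\nu^2)/\lambda.
$$
Then
$$
\gamma\pm p=(\mu\pm\nu)(\tau\pm\nu)/\lambda,\qquad\gamma^2=p^2+\mu^2-\nu^2,\qquad\gamma\ge\mu. \tag{4.3}
$$
Substitution shows that
$$
B=e^{ips-\gamma y},\qquad\beta=e^{ips},\qquad(E^s,E^y)=(i\nu/\lambda,\,-\tau/\lambda)\,B \tag{4.4}
$$
solves the flat equations (3.3) with frequency $\nu$. It satisfies $\operatorname{div}E=\mu B$ and $\rho=-(p/\nu)e^{ips}$.

Per unit boundary length,
$$
\|\xi\|^2=\frac{\mu\tau+\nu^2+\tau^2}{\lambda^2\gamma},\qquad\langle E,SE\rangle=-\frac{\nu\tau}{\lambda^2\gamma},\qquad\langle\rho,D^{-1}\rho\rangle_\Gamma=\frac p{\nu^2}.
$$
The flat value of $Q$ is therefore $\mu(\nu^{-1}-\omega^{-1})\|\xi\|^2$. Since $\gamma\ge\mu\tau/\lambda$, we also have
$$
\int_0^\infty y\,(|E|^2+|B|^2)\,dy=\frac{\tau^2}{2\lambda^2\gamma^2}\le\frac{\nu}{2\mu p}\|\xi\|^2. \tag{4.5}
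$$

### 4.2. The Lower Bound

Take a combination, with coefficients $a_p$, of the normalized solutions (4.4). Here $p$ runs over the positive eigenvalues of $D$ below $P(\omega)$, and $\nu=P^{-1}(p)<\omega$. Transfer this combination to $M$ by keeping $\beta$ and making the replacement
$$
(E^s,E^y,B)\longmapsto(\det g)^{-1/2}\big(\chi E^s-\chi'\partial_s^{-1}E^y,\ \chi E^y,\ \chi B\big).
$$
This preserves $\operatorname{div}E=\mu B$ exactly and leaves $\rho$ unchanged. The new field thus lies in $\mathcal P$.

We have $1-\chi\le Cy$, $|\chi'|\le Cy$ and $\|\partial_s^{-1}\|\le1/p_1$. With (4.2), this shows that $\|\xi\|^2$ and $\langle E,SE\rangle$ change by at most $C\int y(|E|^2+|B|^2)$. Different $p$ are orthogonal on each circle of constant $y$. Using (4.5) and $\mu/\omega\ge1$, we obtain
$$
Q(\xi)\ge\frac\mu\omega\sum_p|a_p|^2\Big(\frac\omega\nu-1-\frac{C\nu}{\mu p}\Big).
$$

The function $P(\omega)/\omega^2$ is decreasing, so $(\omega/\nu)^2\ge P(\omega)/p$. Also
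$$
p\Big(1+\frac{C\nu}{\mu p}\Big)^2\le p+\Big(2C+\frac{C^2}{p_1}\Big)\frac\omega\mu .
$$
For a suitable $C'$ depending only on $M$, every term with $p\le P(\omega)-C'\omega/\mu$ is therefore positive. This proves the first inequality in (1.3).

### 4.3. The Upper Bound

It is enough to treat $\omega<\mu$. The case $\omega=\mu$ follows by letting $\omega\uparrow\mu$.

Extend $S$ by zero on $\mathcal B$. Then $W=\mu/\omega-S$ is a positive invertible operator on $\mathcal H$. For $f\in H^1(M)$, expand the inequality $\|W^{1/2}\xi+W^{-1/2}\Phi_f\|^2\ge0$ and use (2.7). The result is
$$
Q(\xi)\le\langle\rho,D^{-1}\rho\rangle_\Gamma-2\operatorname{Re}\langle f,\rho\rangle_\Gamma+G(f), \tag{4.6}
$$
where
$$
G(f)=\frac{\omega}{\mu-\omega}\|\nabla_+f\|^2+\frac\omega{\mu+\omega}\|\nabla_-f\|^2+\mu\omega\|f\|_M^2+\frac{\mu\omega}\lambda\|f\|^2_\Gamma \tag{4.7}
$$
and $\nabla_\pm=\frac12(1\pm S)\nabla$. The vector $\nabla_+f$ corresponds to the form $\bar\partial f$. Its coefficient diverges at the threshold, so it must be controlled with particular care.

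Let $\varphi\in H^{1/2}(\Gamma)$ contain only modes with $p>P(\omega)$. We now write
$$
\gamma=(p^2+\mu^2-\omega^2)^{1/2},\qquad F=e^{-\gamma y}\varphi,
$$
where $\gamma$ acts mode by mode. Equation (4.3), with $\nu=\omega$, gives $\gamma\ge\max(p,\mu)$. The flat value of $G(F)$ is $\sum_pG_0(p)|\varphi_p|^2$, with
$$
G_0(p)=\frac{\omega p}{\mu+\omega}+\frac{\mu\omega}{\gamma+p}+\frac{\mu\omega}\lambda. \tag{4.8}
$$
By (4.3), $p-G_0(p)$ vanishes at $p=P(\omega)$. Its derivative is at least $\mu/(\mu+\omega)\geq1/2$. Hence
$$
p-G_0(p)\ge\tfrac12\big(p-P(\omega)\big). \tag{4.9}
$$

We will construct $f\in H^1(M)$, with $f|_\Gamma=\varphi+w|_\Gamma$, such that
$$
G(f)\le\sum_p\Big(G_0(p)+C\frac\omega\mu\Big)|\varphi_p|^2,\qquad\|w\|_{H^1(\Gamma)}\le C\frac\omega\mu\|\varphi\|. \tag{4.10}
$$
There are two cases.

**a) $\omega\le\mu/2$.** Take $f=\chi F$ and $w=0$. The first two coefficients in (4.7) are at most $2\omega/\mu$. So $G(f)$ exceeds its flat value by at most
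$$
C\frac\omega\mu\int y\big(|\nabla F|^2+(1+\mu^2)|F|^2\big)\le C\frac\omega\mu\|\varphi\|^2,
$$
where we used $\gamma\ge\max(p,\mu)$.

**b) $\omega>\mu/2$.** Errors of size $C\|\varphi\|^2$ are now allowed. Write
$$
\bar\partial(\chi F)=\chi F_{\bar z}\,\bar\partial\bar z+\vartheta,\qquad\vartheta=\chi F_z\,\bar\partial z+F\,\bar\partial\chi.
$$
By (4.2), the coefficients of $F_z$ and $F$ in $\vartheta$ vanish to third order in $y$. Integration in $y$ gives
$$
\|\vartheta\|_{H^1}^2\le C\sum_p\gamma^{-3}|\varphi_p|^2.
$$

The Dirichlet problem for $\bar\partial\bar\partial^\dagger$ on $(0,1)$-forms is elliptic. It is invertible, because an antiholomorphic form that vanishes on $\Gamma$ is zero. Put $w=-\bar\partial^\dagger(\bar\partial\bar\partial^\dagger)^{-1}\vartheta$. Then $\bar\partial w=-\vartheta$, and elliptic regularity and the trace theorem give
$$
\|w\|_{H^2(M)}+\|w\|_{H^1(\Gamma)}\le C\|\gamma^{-1}\varphi\|. \tag{4.11}
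$$
Take $f=\chi F+w$, so that $\bar\partial f=\chi F_{\bar z}\bar\partial\bar z$ exactly. We compare the four terms of (4.7) with their flat values.

- The density $|\nabla_+f|^2$ is at most $1+Cy$ times the flat density. Inserting $y$ into any flat bulk term multiplies its mode $p$ by $1/2\gamma$. The three flat bulk terms are nonnegative and add up to the first two terms of (4.8). That sum is at most $2\gamma$. So the first term of (4.7) exceeds its flat value by at most $C\|\varphi\|^2$.

- By (2.5), $\|\nabla_-f\|^2=\|\nabla_+f\|^2+\langle f,Df\rangle_\Gamma$. By (4.11), $\langle f,Df\rangle_\Gamma$ differs from $\langle\varphi,D\varphi\rangle_\Gamma$ by at most $C\|\varphi\|^2$. The second term thus obeys the same bound as the first.

- Write $F=-\partial_y(\gamma^{-1}F)$ and integrate by parts. This gives $|\langle w,\chi F\rangle_M|\le C\|w\|_{H^1}\|\gamma^{-1}\varphi\|$. The excess in the third term is then at most $C\mu^2\|\gamma^{-1}\varphi\|^2\le C\|\varphi\|^2$.

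- We have $|\langle w,\varphi\rangle_\Gamma|\le\|Dw\|_\Gamma\|D^{-1}\varphi\|$. So the excess in the fourth term is at most $C(\mu\omega/\lambda)\|D^{-1}\varphi\|^2$. This is at most $C\|\varphi\|^2$, because $\mu\omega/\lambda\le P(\omega)<p$ and $p\ge p_1$.

This establishes (4.10).

Now impose on $\xi\in\mathcal P$ the conditions $\rho_p=0$ for $0<p\le P(\omega)+C_1\omega/\mu$. Let $\rho_\pm$ be the parts of $\rho$ with $\pm p>0$. Choose $\varphi=D^{-1}\rho_+$, and use the corresponding $f$ in (4.6):
$$
Q(\xi)\le G(f)-\langle\varphi,D\varphi\rangle_\Gamma+2|\langle w,D\varphi\rangle_\Gamma|+2|\langle w,\rho_-\rangle_\Gamma|-\big\||D|^{-1/2}\rho_-\big\|^2.
$$
The last two terms together are at most $\||D|^{1/2}w\|_\Gamma^2$. Hence, by (4.10),
$$
Q(\xi)\le\sum_p\Big(G_0(p)-p+C\frac\omega\mu\Big)|\varphi_p|^2.
$$

The constant $C$ does not depend on $C_1$. Taking $C_1=2C$, we get $Q(\xi)\le0$ from (4.9). Thus $Q$ is nonpositive on a subspace of codimension at most $\mathcal N(P(\omega)+C_1\omega/\mu)$. This completes the proof of (1.3).

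Applying (1.3) at $\omega=\omega_j$ and just above it gives (1.4). The count of levels in the gap follows from $|\mathcal N(x)-Lx/2\pi|\le b$ for $x\ge0$.

### 4.4. Localization, Velocity and Sharpness

Consider an eigenfunction with $0<\omega<\mu$, and put $\kappa=(\mu^2-\omega^2)^{1/2}$. Equation (3.3) and the Gauss law give
$$
\operatorname{div}(\bar BE)=\varepsilon,\qquad\varepsilon:=\bar E\cdot(\mu-\omega S)E+\mu|B|^2.
$$
For a real unit vector $u$ we have $u\cdot(\mu-\omega S)^{-1}u=\mu/\kappa^2$. The Schwarz inequality then gives $|\bar B\,E\cdot u|\le\varepsilon/2\kappa$.

Let $t$ be the distance to $\Gamma$. Following Agmon's method [13], multiply the divergence identity by $e^{2\kappa\min(t,d)}-1$ and integrate by parts. We find
$$
\int_{t>d}\varepsilon\le e^{-2\kappa d}\int_M\varepsilon .
$$
The density $\varepsilon$ lies between $\mu-\omega$ and $\mu+\omega$ times $|E|^2+|B|^2$. So the fraction of the energy at distance greater than $d$ from the edge is at most
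$$
\frac{\mu+\omega}{\mu-\omega}\,e^{-2\kappa d}. \tag{4.12}
$$

Next, with $v=\lambda/(\lambda+\mu)$, we have $0\le P(\omega)-\omega/v\le\omega^2/\lambda$. So (1.4) implies
$$
|vp_j/\omega_j-1|\le(\omega_j+C)/\mu.
$$
Since $P(\omega)\ge\omega$, (1.3) shows that for fixed $j$ and large $\mu$ the level $\omega_j$ lies in the gap and is at most $p_j+C$. Hence $\omega_j/vp_j\to1$ as $\mu\to\infty$, uniformly in $\lambda$. The numbers $vp_j$ are the energies of $b$ chiral bosons of velocity $v$. This proves item 3.

To see that (1.4) is sharp, take the disk and let $\mu\to\infty$ at fixed $n>0$ and $\lambda$. For the lowest root, (3.4) and (4.3) read
$$
\frac{\mu n}R=\omega\Big(\frac{\kappa I_n'(\kappa R)}{I_n(\kappa R)}+\frac{\kappa^2}\lambda\Big),\qquad\mu P(\omega)=\omega\Big(\sqrt{P(\omega)^2+\kappa^2}+\frac{\kappa^2}\lambda\Big).
$$
Both $\omega$ and $P(\omega)$ stay bounded. Subtracting, and using $I_n'(x)/I_n(x)=1-1/2x+O(x^{-2})$, we obtain
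$$
P(\omega_n)-p_n=\frac{\omega_n}\mu\Big(\frac1{2R}+O(\mu^{-1})\Big).
$$

The proof of (1.3) also applies at $\lambda=\infty$. One deletes the component $\beta$ and reads $\tau/\lambda$ as 1. A flat-bottomed rotating basin of any smooth shape, with unit wave speed and Coriolis parameter $\mu$, therefore has $\mu L/2\pi+O(1)$ frequencies in $(0,\mu)$.

## 5. The Loop Group for Positive $\lambda$

In this Section constants may also depend on $\mu$ and $\lambda$. Since the charges vanish, we take $f$ to have zero mean on each boundary circle.

### 5.1. The Edge Observables

Extend $f\in H^{1/2}(\Gamma)$ to $M$ as $Xf=\chi e^{-|D|y}f$, and write $\Phi_f$ for $\Phi_{Xf}$. Another extension would change $\Phi_f$ only by an element of $\ker K$. For real $f$, (3.2) gives
$$
q(f)=\sum_j(\bar u_jc_j+u_jc_j^\dagger),\qquad u_j=-\sqrt{\omega_j}\,\langle\xi_j,\Phi_f\rangle, \tag{5.1}
$$
and
$$
2\sum_j|u_j|^2=\mathcal V(f):=\big\||K|^{1/2}\Phi_f\big\|^2.
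$$
Thus $q(f)$ is an operator on Fock space exactly when $\mathcal V(f)<\infty$.

To estimate $\mathcal V$, note that (4.2) gives
$$
\|\nabla Xf\|^2\le\sum_p(|p|+C)|f_p|^2,\qquad\|\widehat{Xf}\|^2\le\sum_p\Big(\frac1\lambda+\frac C{|p|}\Big)|f_p|^2. \tag{5.2}
$$
We use interpolation between Hilbert spaces [14] in the following form. If a linear map $T$ obeys $\|Tf\|^2\le\sum a_p|f_p|^2$ and $\|KTf\|^2\le\sum b_p|f_p|^2$, then
$$
\big\||K|^{1/2}Tf\big\|^2\le\sum\sqrt{a_pb_p}\,|f_p|^2 .
$$

For $Tf=\Phi_f$ we can take $a_p=|p|+C$ and, by (2.6), $b_p=\lambda p^2$. This bounds $\mathcal V$ from above.

For a lower bound, let $\eta_g=(0,\widehat{Xg})$, with $g$ a trigonometric polynomial of zero mean on each circle. Then $K\eta_g=(-S\nabla Xg,0)$, so (5.2) and interpolation give
$$
\big\||K|^{1/2}\eta_g\big\|^2\le\lambda^{-1/2}\sum_p|p|^{1/2}(1+C/|p|)|g_p|^2.
$$
On the other hand, by (2.5),
$$
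|\langle g,Df\rangle_\Gamma|=|\langle K\eta_g,\Phi_f\rangle|\le\big\||K|^{1/2}\eta_g\big\|\,\mathcal V(f)^{1/2}.
$$
Optimizing over $g$, and combining with the upper bound, we get
$$
\sqrt\lambda\sum_p\frac{|p|^{3/2}|f_p|^2}{1+C/|p|}\le\mathcal V(f)\le\sqrt\lambda\sum_p|p|^{3/2}\Big(1+\frac C{|p|}\Big)|f_p|^2. \tag{5.3}
$$

So $q(f)$ exists precisely for $f\in H^{3/4}(\Gamma)$. By (2.4) and (2.6), the unitaries $U(f)=e^{iq(f)}$ satisfy
$$
U(f)U(g)=\exp\Big(\frac{i\mu}2\int_\Gamma f\,dg\Big)U(f+g).
$$
This is the same central extension as for $\lambda=0$. The vector (2.6) has no bulk component, so $U(f)$ commutes with $E$ and $B$ smeared in the interior. The states $U(f)|0\rangle$ are therefore edge states in the strict sense of [2].

### 5.2. The Representation and its Dependence on $\lambda$

On one boundary circle, take
$$
f_m=(2/L_a)^{1/2}p^{-3/4}\cos ps,\qquad p=2\pi m/L_a .
$$
Then $f_m\to0$ weakly in $H^{3/4}$, while $\mathcal V(f_m)\to\sqrt\lambda$ by (5.3). The vectors $u$ in (5.1) thus tend weakly to zero, and $\|u\|^2\to\sqrt\lambda/2$. Taking matrix elements between coherent states, we find
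$$
U(f_m)\longrightarrow e^{-\sqrt\lambda/4}\,\mathbf 1\quad\text{weakly}. \tag{5.4}
$$
This also holds in the positive energy representation of $\lambda=0$, where $\mathcal V(f)=\mu\sum|p||f_p|^2$.

An intertwiner between two of these representations must respect the limit (5.4). It therefore vanishes unless the values of $\lambda$ agree. This proves disjointness. In particular, for $\lambda>0$ no subrepresentation is equivalent to the one found in [2].

Let $\mathcal R$ be the von Neumann algebra generated by the $U(f)$. We determine its type using three published results.

**(i)** The Weyl operators of a closed real subspace of the one-particle space generate a factor if the symplectic form is nondegenerate on that subspace [15].

By (5.3), our subspace is the real $H^{3/4}$ space of functions of zero mean. The form $\int f\,dg$ is nondegenerate on it. So $\mathcal R$ is a factor, and its type can be computed in the cyclic representation of the vacuum.

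**(ii)** Two quasi-free states give quasi-equivalent representations if they define the same topology and the square roots of their two-point operators differ by a Hilbert-Schmidt operator [16].

The two-point form of the vacuum is $\frac12(\mathcal V(f)+\mu\langle f,Df\rangle_\Gamma)$. Compare it with the form obtained on replacing $\mathcal V$ by
$$
\mathcal V_0(f)=\sum_pv_p|f_p|^2,\qquad v_p=\max\big(\sqrt\lambda\,|p|^{3/2},\,2\mu|p|\big).
$$
The topologies agree by (5.3). In the scalar product $\mathcal V_0$, call the two operators $\Sigma$ and $\Sigma_0$. Then $\Sigma_0\ge1/4$. By (5.3), $\Sigma-\Sigma_0=|D|^{-1/2}Y|D|^{-1/2}$ with $Y$ bounded. This is Hilbert-Schmidt, because $\sum p^{-2}<\infty$. Hence so is
$$
\Sigma^{1/2}-\Sigma_0^{1/2}=\int_0^\infty e^{-t\Sigma^{1/2}}(\Sigma-\Sigma_0)e^{-t\Sigma_0^{1/2}}dt.
$$

The comparison state is a product, over $p>0$, of thermal oscillator states. Their Boltzmann ratios are $x_p=(v_p-\mu p)/(v_p+\mu p)$, and these tend to 1.

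**(iii)** A number $x$ belongs to the asymptotic ratio set of an infinite tensor product if one can pair disjoint sets of levels in its factors so that the ratios of paired probabilities tend to $x$ and the total probability of the paired levels diverges. If this holds for every $x\in(0,1)$, the product is the hyperfinite factor of type III$_1$ [17].

Given $x\in(0,1)$, choose integers $m_p$ with $x_p^{m_p}\to x$. Pair the level $l$ with the level $l+m_p$, for $0\le l<m_p$. The ratios are $x_p^{m_p}\to x$, and the lower levels have total probability $1-x_p^{m_p}\to1-x>0$. So (iii) applies, and item 4 is proved.

For $\lambda=0$ the edge algebra is of type I, and the Hilbert space is the tensor product of an edge factor and a bulk factor. We see that no such factorization exists for any $\lambda>0$, however small.

### 5.3. The Anomaly

Let $f$ be smooth, real and not locally constant, and put $\Psi=K\Phi_f$. From (5.1) and (2.6),
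$$
\sum_j\omega_j|u_j|^2=\frac12\|\Psi\|^2=\frac\lambda2\int_\Gamma(\partial_sf)^2ds,\qquad\sum_j\omega_j^2|u_j|^2=\frac12\big\||K|^{1/2}\Psi\big\|^2. \tag{5.5}
$$
The first sum is the mean energy of $U(f)|0\rangle$, and it is finite. We now show that the second diverges.

The spectral theorem gives
$$
\big\||K|^{1/2}\Psi\big\|^2=\frac2\pi\int_0^\infty I(t)\frac{dt}{t^2},\qquad I(t)=\inf_{\eta\in\operatorname{Dom}K}\big(\|\Psi-\eta\|^2+t^2\|K\eta\|^2\big).
$$
Take $\eta=(V,\hat g)$ and $t\le1$, and call the expression in brackets $Z$. By (2.6), $Z$ bounds each of $\|V\|^2$, $\|g\|_M^2$ and $\|\lambda Df-g\|_\Gamma^2/\lambda$. By (2.3), $\|\nabla g\|\le\|K\eta\|+\mu\|V\|$.

The trace inequality now gives
$$
t\|g\|_\Gamma^2\le C\big(\|g\|_M^2+t^2\|\nabla g\|^2\big)\le CZ .
$$
Hence $t\|\lambda Df\|_\Gamma^2\le CZ$. So $I(t)\ge ct$ for $t\le1$, with $c>0$, and the integral diverges.

Put $y_j=i\omega_ju_j$ and $c(y)=\sum_j\bar y_jc_j$. We have shown that $\sum|y_j|^2/\omega_j<\infty$ and $\sum|y_j|^2=\infty$.

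The first fact makes $c(y)$ bounded relative to $H^{1/2}$. Since $U(f)^\dagger c_jU(f)=c_j+iu_j$, it follows that $U(f)$ preserves $\operatorname{Dom}H^{1/2}$. As quadratic forms on that domain,
$$
U(f)^\dagger HU(f)=H+c(y)+c(y)^\dagger+\sum_j\omega_j|u_j|^2. \tag{5.6}
$$

The second fact gives (1.5), by a mechanism also known for the Fröhlich Hamiltonian [18]. Suppose that $\psi$ and $U(f)\psi$ both lie in $\operatorname{Dom}H$. Then (5.6) shows that the functional $\psi'\mapsto\langle c(y)\psi',\psi\rangle$ is bounded in the Fock norm, with some bound $C_\psi$.

Restrict $\psi'$ to the Fock space of the first $m$ modes. Let $\psi_m$ be the projection of $\psi$ on that space, and $y^{(m)}$ the corresponding truncation of $y$. Then
$$
C_\psi\ge\|c(y^{(m)})^\dagger\psi_m\|\ge\|y^{(m)}\|\,\|\psi_m\|.
$$
As $m\to\infty$, we have $\|y^{(m)}\|\to\infty$ and $\psi_m\to\psi$. Hence $\psi=0$, which proves item 5.

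The loop group thus acts on the states of finite energy for every $\lambda>0$, and is anomalous in the domain sense [19] anticipated in [2]. We have not treated loops of nonzero winding number or a position-dependent $\lambda$.

## References

[1] J.F. Schonfeld, Nucl. Phys. B185 (1981) 157; S. Deser, R. Jackiw and S. Templeton, Ann. Phys. 140 (1982) 372.

[2] A.P. Balachandran, L. Chandar, E. Ercolessi, T.R. Govindarajan and R. Shankar, "Maxwell-Chern-Simons Electrodynamics on a Disk", cond-mat/9309051.

[3] A.P. Balachandran, L. Chandar and E. Ercolessi, "Edge States in Gauge Theories: Theory, Interpretations and Predictions", hep-th/9411164.

[4] J.F. Barbero G., B. Díaz, J. Margalef-Bentabol and E.J.S. Villaseñor, "Edge observables of the Maxwell-Chern-Simons theory", arXiv:2204.06073.

[5] A. Blasi, N. Maggiore, N. Magnoli and S. Storace, arXiv:1002.3227; N. Maggiore, arXiv:1807.09960 and "Edge physics and the Casimir interaction in Maxwell-Chern-Simons theory on a strip", arXiv:2608.12622.

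[6] D. Tong, "A Gauge Theory for Shallow Water", arXiv:2209.10574, and references therein.

[7] H. Lamb, *Hydrodynamics*, 6th edition (Cambridge University Press, 1932), Chapter VIII.

[8] See for example D.A. Rodionov and I.V. Zagorodnev, arXiv:2406.04807.

[9] A. Moroianu, T. Ourmières-Bonafos and K. Pankrashkin, "Dirac operators on hypersurfaces as large mass limits", arXiv:1811.03340.

[10] J. Walter, Math. Z. 133 (1973) 301.

[11] S. Deser and R. Jackiw, Phys. Lett. B139 (1984) 371.

[12] G.N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd edition (Cambridge University Press, 1944), Chapter XV.

[13] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[14] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Chapter 1.

[15] H. Araki, J. Math. Phys. 4 (1963) 1343.

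[16] H. Araki and S. Yamagami, "On quasi-equivalence of quasifree states of the canonical commutation relations", Publ. RIMS Kyoto 18 (1982).

[17] H. Araki and E.J. Woods, Publ. RIMS Kyoto A4 (1968) 51; A. Connes, Ann. Sci. École Norm. Sup. 6 (1973) 133.

[18] M. Griesemer and A. Wünsch, J. Math. Phys. 57 (2016) 021902.

[19] J.G. Esteve, Phys. Rev. D34 (1986) 674.
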